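\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\g{{\mathfrak g}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
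\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}

\title{Twisted Poincar\'e duality for Poisson algebras\\ without a volume form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for twisted Poincar\'e duality between Poisson homology and cohomology in two classes of algebras which in general have no differential forms of top degree. A smooth Poisson superalgebra satisfies the duality if and only if the quadric bundle defined by the bracket of its odd elements is smooth. A positively graded polynomial Poisson algebra, in any number of even and odd variables, possibly infinite, satisfies it if and only if its linearisation at the origin does. In the graded case we show that a dualising module of rank one is the semiclassical limit of the dualising bimodule of every graded quantisation. As an application we extend Monnier's computation of Poisson cohomology.
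\end{abstract}

\section{Introduction}

Poisson homology and Poisson cohomology are usually not dual to each other, even for a polynomial algebra. For $R=\CC[X_1,\ldots,X_n]$ with $\{X_i,X_j\}=a_{ij}X_iX_j$, Launois and Richard \cite{LR} found a Poisson module $M$ such that $HP_k(R,M)\simeq HP^{n-k}(R)$. They obtained $M$ as the semiclassical limit of the dualising bimodule of a quantum affine space. Their theorem was extended to linear brackets in \cite{Zhu}, and to all polynomial brackets and all coefficient modules in \cite{LWW}. It is now known for every smooth affine Poisson algebra, see \cite{LWZ}, \cite{LWW2} and Huebschmann's duality for Lie--Rinehart algebras \cite{Hu99}. All these results need the module of K\"ahler differentials to have an invertible top exterior power. The module $M$ is its inverse, and the chain and cochain complexes are then isomorphic.

Our aim is to remove this hypothesis while keeping the usual definitions of the two complexes. It fails as soon as $R$ has an odd variable, or infinitely many variables. Both situations occur for semiclassical limits of algebras with Van den Bergh duality \cite{VdB}. Odd variables appear when some parameters of a quantum affine space tend to $-1$. Infinitely many variables appear for the algebras with the single relation $\sum_{i=1}^g(x_iy_i-q^{a_i}y_ix_i)=0$, $g\geq 2$. In such cases the two complexes are unbounded in opposite directions, so a duality can only hold after passing to homology. Whether it does depends on the bracket, and we determine exactly how.

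Let first $R$ be a smooth Poisson superalgebra of dimension $n|m$. The bracket of odd elements defines a quadratic form on a vector bundle $E$ of rank $m$, hence a quadric bundle $Q\subset{\mathbb P}(E)$. Let $M$ be the inverse of the Berezinian module. We prove that
$$HP_k(R,M\otimes_RN)\simeq HP^{n-k}(R,N)\quad\hbox{for all $k$ and all Poisson modules $N$}$$
if and only if $Q$ is smooth. When $Q$ is singular, we characterise the vector bundles $V$ such that duality holds for all coefficients of the form $V\otimes_RN$ (Theorem \ref{main} and Corollary \ref{maincor}). For $m=0$ the quadric is empty, and one recovers the results quoted above.

Let next $R$ be a positively graded polynomial algebra in arbitrarily many variables, with a bracket of degree zero. We prove that $R$ has a twisted Poincar\'e duality if and only if its cotangent Lie algebra at the origin has one (Theorem \ref{graded}). This gives ordinary commutative Poisson algebras of infinite Krull dimension with a duality of finite dimension. Launois and Richard asked whether the Poisson duality can be recovered from Van den Bergh duality through a spectral sequence. For all graded quantisations of these algebras with $M$ of rank one, we show that the two dualities are the special and the generic fibre of a single complex (Theorem \ref{quantum}). We make no claim about singular algebras, or about ungraded algebras in infinitely many variables.

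Several earlier works are close to ours. Chemla \cite{Ch} computed the dualising module of a Lie--Rinehart superalgebra, and proved duality for coefficients of finite projective dimension. For a Lie superalgebra, our smoothness condition becomes B\o gvad's criterion for finite global dimension \cite{Bo}. Our condition on $V$ is modelled on the associated varieties of \cite{DS} and \cite{DK}, and our use of local cohomology follows Greenlees \cite{Gr}. The formal part of the duality goes back to Bieri and Eckmann \cite{BE}, see also \cite{KK}. The graded criterion is a Poisson counterpart of the equivalence between Artin--Schelter regularity and the twisted Calabi--Yau property \cite{RRZ}. For finitely many even variables, the semiclassical limit of the dualising bimodule was studied in \cite{Do} and \cite{WZ}, and Towers \cite{To} regarded the enveloping algebra of a quantum algebra as a deformation of the Poisson enveloping algebra.

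The paper is organised as follows. We first construct a natural duality map. We then decide when it is bijective for smooth superalgebras. Finally, we treat graded algebras and their quantisations, and compute some Poisson cohomology.

The ground field is $\CC$. All algebras and modules are $\ZZ/2$-graded, ordinary ones being purely even. General formulae are written for even elements and extended by the sign rule, which also governs $\Sym$ and $\Lambda$. We identify modules which differ by a change of parity.

\section{Poisson (co)homology and the duality map.}

\subsection{Poisson modules}

Let $R$ be a Poisson superalgebra, with an even bracket. A \emph{Poisson module} is an $R$-module $N$ with an action $\{\cdot,\cdot\}$ of the Lie superalgebra $R$ such that
$$\{a,bv\}=\{a,b\}v+b\{a,v\},\qquad \{ab,v\}=a\{b,v\}+b\{a,v\}$$
for $a,b\in R$ and $v\in N$. We set $\{v,a\}=-\{a,v\}$. Poisson modules are stable under $\otimes_R$ and $\Hom_R$.

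The \emph{Poisson enveloping algebra} $U$ is generated by $R$ and by elements $h_a$, linear in $a\in R$, with relations
\begin{equation}\label{rel}
[h_a,b]=\{a,b\},\qquad [h_a,h_b]=h_{\{a,b\}},\qquad h_{ab}=ah_b+bh_a.
\end{equation}
Poisson modules are the same as left $U$-modules, by $h_av=\{a,v\}$. They are also the same as right $U$-modules, by $vh_a=\{v,a\}$.

\subsection{Poisson homology, cohomology}

Let $\Omega^1$ be the module of K\"ahler differentials of $R$, and $\Omega^k=\Lambda^k_R\Omega^1$. If $\psi$ is an odd variable, no power of $d\psi$ vanishes. The Poisson homology $HP_*(R,N)$ is the homology of $N\otimes_R\Omega^*$ for the differential
\begin{align*}
\partial(v\otimes da_1\cdots da_k)={}&\sum_i(-1)^{i+1}\{v,a_i\}\otimes da_1\cdots\widehat{da_i}\cdots da_k\\
&+\sum_{i<j}(-1)^{i+j}v\otimes d\{a_i,a_j\}\,da_1\cdots\widehat{da_i}\cdots\widehat{da_j}\cdots da_k.
\end{align*}
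The Poisson cohomology $HP^*(R,N)$ is the cohomology of the space of multiderivations $\chi^*(R,N)=\Hom_R(\Omega^*,N)$ for the differential
\begin{align*}
\delta P(a_0,\ldots,a_k)={}&\sum_i(-1)^i\{a_i,P(\ldots,\widehat{a_i},\ldots)\}\\
&+\sum_{i<j}(-1)^{i+j}P(\{a_i,a_j\},\ldots,\widehat{a_i},\ldots,\widehat{a_j},\ldots).
\end{align*}
Both are zero in negative degrees. We omit $N$ from the notation when $N=R$.

\begin{defin}
We say that $R$ has a \emph{twisted Poincar\'e duality of dimension $d$}, with \emph{dualising module} $M$, if there are isomorphisms
$$HP_{d-k}(R,M\otimes_RN)\simeq HP^k(R,N)\qquad(k\in\ZZ),$$
natural in the Poisson module $N$.
\end{defin}

From now on $\Omega^1$ is projective over $R$. We use two standard results (\cite{Ri}, \cite{Hu90}; the proofs are the same for superalgebras, see \cite{Ch}). The first is the PBW theorem: for the filtration by the number of factors $h_a$, one has $\gr U=\Sym_R\Omega^1$. In particular $U$ is projective over $R$ on both sides. The second is that $U\otimes_R\Omega^*$ is a projective resolution of $R$, which gives
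$$HP^k(R,N)=\Ext^k_U(R,N),\qquad HP_k(R,N)=\Tor_k^U(N,R).$$

Let $V$ be a Poisson module which is projective over $R$. The functor $V\otimes_R-$ preserves projective $U$-modules, because its right adjoint $\Hom_R(V,-)$ is exact. Applying it to a resolution of $R$, we get
\begin{equation}\label{tensor}
\Ext^k_U(V,N)=HP^k(R,\Hom_R(V,N)),\qquad \Tor^U_k(V,N)=HP_k(R,V\otimes_RN).
\end{equation}

\subsection{The duality map}\label{map}

In this section we assume that $R$ has a resolution $P$, possibly infinite, by finitely generated projective $U$-modules. We also assume that $\Ext^i_U(R,U)=0$ for $i\neq d$, and that the Poisson module $M=\Ext^d_U(R,U)$ is projective over $R$. By (\ref{tensor}), the evaluation morphism
\begin{equation}\label{eval}
\RHom_U(R,U)\otimes^L_UN\longrightarrow\RHom_U(R,N)
\end{equation}
induces natural maps
$$\theta_N:HP_{d-k}(R,M\otimes_RN)\longrightarrow HP^k(R,N).$$
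They are bijective when $N$ is projective over $U$, since $\Hom_U(P,-)$ commutes with direct sums.

\begin{lemma}\label{formal}
\begin{enumerate}
\item Let $V$ be a Poisson module which is projective over $R$. Suppose that there is $k_0$ such that $HP^k(R,V\otimes_RN)=0$ for all $N$ and all $k>k_0$. Then $\theta_{V\otimes N}$ is bijective in all degrees, for all $N$.
\item If $1\in HP^0(R)$ lies in the image of $\theta_R$, then this hypothesis holds for $V=R$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $T^k(N)$ be the cohomology of the cone of (\ref{eval}) for the module $V\otimes_RN$. It vanishes for all $N$ when $k>\max(d,k_0)$. It vanishes for all $k$ when $N$ is free, as $V\otimes_RN$ is then projective. Hence $T^k(N)\simeq T^{k+j}(N_j)$, where $N_j$ is a $j$th syzygy of $N$. For large $j$ this is zero.

2. The complex $P$ is the union of its subcomplexes $P_{\leq j}$, and the left-hand side of (\ref{eval}) commutes with this union. So a preimage of $1$ comes from some $P_{\leq j}$. By naturality of (\ref{eval}), the identity of $R$ factors through $P_{\leq j}$ in the derived category. Therefore $\Ext^k_U(R,-)=0$ for $k>j$.
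\end{proof}

\section{Twisted Poincar\'e duality for smooth Poisson superalgebras}

In this section $R$ is a smooth affine superalgebra of dimension $n|m$. Thus $R$ is the exterior algebra of a projective module $E$ of rank $m$, whose elements are odd, over a smooth affine domain $B$ of dimension $n$. The Poisson bracket is arbitrary: it need not respect this presentation.

\subsection{The dualising module.}

The Berezinian $\Ber(\Omega^1)$ is an invertible $R$-module. It is a Poisson module, $a\in R$ acting by the Lie derivative along $H_a=\{a,-\}$. Let $M$ be its inverse. When $R$ is a polynomial superalgebra, $M$ is free on an element $\mu$, and $\{\mu,a\}={\rm div}(H_a)\mu$. For $\{X_i,X_j\}=a_{ij}X_iX_j$ this reads $\{\mu,X_i\}=(\sum_ja_{ij})X_i\mu$, so $M$ is the module of \cite{LR}.

The next result is due to Chemla \cite{Ch}. We recall the argument.

\begin{prop}\label{chemla}
We have $\Ext^i_U(R,U)=0$ for $i\neq n$, and $\Ext^n_U(R,U)\simeq M$.
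\end{prop}

\begin{proof}
The PBW filtration induces a filtration of $\chi^*(R,U)$ which is exhaustive, and bounded below in each degree. The associated graded complex is the Koszul complex computing $\Ext^*_{\Sym\Omega^1}(R,\Sym\Omega^1)$. Its cohomology is $\Ber(\Omega^1)^{-1}$, placed in degree $n$ and in a single filtration degree: this is the homological description of the Berezinian \cite[Chapter 3]{Ma}. This proves the result at the level of $R$-modules.

Let $a\in R$ act on $\Omega^*$ by the Lie derivative along $H_a$. If it acts on $U$ by left multiplication by $h_a$, the resulting operator on $\chi^*(R,U)$ is null-homotopic, by Cartan's formula. Hence, if it acts on $U$ by $[h_a,-]$, the resulting operator induces $v\mapsto-vh_a=\{a,v\}$ in cohomology. This last operator preserves the filtration, and induces the Lie derivative on the Koszul complex, hence on $\Ber(\Omega^1)^{-1}$.
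\end{proof}

So the maps $\theta_N$ of Section \ref{map} are defined, with $d=n$.

\subsection{The quadric of a Poisson superalgebra}

Let $J$ be the ideal generated by the odd elements, so that $B=R/J$ and $E=J/J^2$. For odd $\psi$, the class of $\{\psi,\psi\}$ in $B$ depends only on the class of $\psi$ in $E$. This defines a quadratic form $W$ on $E$. We regard $W$ as a function on the total space $\Spec\Sym_B(E^*)$, where $E$ is viewed as an ordinary vector bundle. A closed point of this space is a pair $(x,\eta)$, with $x\in\Spec B$ and $\eta$ in the odd part of $\m_x/\m_x^2$. Here $\m_x\subset R$ is the maximal ideal of $x$.

\begin{defin}
The \emph{quadric} of $R$ is the zero scheme $Q$ of $W$ in the bundle ${\mathbb P}(E)$ of lines in $E$. A pair $(x,\eta)$ is \emph{critical} if $\eta\neq0$ and $dW$ vanishes at $(x,\eta)$. We say that $Q$ is \emph{smooth} if there is no critical pair.
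\end{defin}

By Euler's identity, $W$ vanishes at critical pairs. So the last condition says that the total space of $Q$ is a smooth hypersurface, possibly empty. Its fibres over $\Spec B$ may be singular.

Let $\psi\in R$ be an odd element lifting $\eta\neq0$. Then $(x,\eta)$ is critical if and only if
\begin{equation}\label{crit}
\{\psi,R\}\subset\m_x\qquad\hbox{and}\qquad\{\psi,\psi\}\in\m_x^2.
\end{equation}
Indeed, the first condition says that $dW$ vanishes in the directions of the fibre, and the second that it vanishes along the section defined by $\psi$.

A \emph{Poisson vector bundle} is a Poisson module $V$ which is finitely generated and projective over $R$. Set $V(x)=V/\m_xV$. Note that $\{\m_x^2,V\}\subset\m_xV$. Hence, for a critical pair, $\{\psi,-\}$ induces an operator of square zero on $V(x)$ which depends only on $\eta$. We denote its homology by $H(V(x),\eta)$. For $V=R$ the operator is zero, so $H(R(x),\eta)=\CC$.

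\subsection{Vanishing of Poisson cohomology}

\begin{prop}\label{vanish}
Let $V$ be a Poisson vector bundle such that $H(V(x),\eta)=0$ for every critical pair. Then $HP^k(R,V\otimes_RN)=0$ for all $k>n$ and all Poisson modules $N$.
\end{prop}

\begin{proof}
We identify $\chi^*(R)$ in the usual way with the supercommutative algebra $\cC=\Sym_R(\Pi\Der R)$, where $\Pi$ changes the parity. Then $\delta$ is an odd derivation of degree one, namely the Schouten bracket with the Poisson bivector $\pi$. For every Poisson module $N$, the complex $\chi^*(R,N)=\cC\otimes_RN$ is a differential graded $\cC$-module.

Choose locally \'etale coordinates $x_i$ on $\Spec B$ and a basis $\psi_\alpha$ of $E$. Then $\cC$ is freely generated over $R$ by the odd elements $\xi_i=\Pi\partial_{x_i}$ and the even elements $\eta_\alpha=\Pi\partial_{\psi_\alpha}$, all of degree one. The ideal $\n$ generated by the odd elements of $\cC$ is nilpotent, and $\cC/\n$ is the ring of functions on the total space of $E$. The image of $\pi$ in $\cC/\n$ is a nonzero constant multiple of $W$. Therefore, up to nonzero constants,
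\begin{equation}\label{jac}
\delta\xi_i\equiv\partial W/\partial x_i,\qquad\delta\psi_\alpha\equiv\partial W/\partial\eta_\alpha,\qquad\delta x_i\equiv\delta\eta_\alpha\equiv0\pmod\n.
\end{equation}
Let $p=(x,\eta)$ with $\eta\neq0$, and let $\ev_p:\cC\to\CC$ be evaluation at $p$. By (\ref{jac}), we have $\ev_p\circ\delta=0$ if and only if $p$ is critical.

Set $\cV=\chi^*(R,V)$. This is a finitely generated projective $\cC$-module, whose fibre at $p$ is $V(x)$. Choose an even element $\ell\in\cC$ of degree one with $\ev_p(\ell)=1$. The differentials extend to localisations at even homogeneous elements. We proceed in three steps.

\medskip
\noindent$\bullet$ {\bf Step 1: we construct a homotopy at the point $p$.}

We claim that there is an odd $\cC_\ell$-linear endomorphism $s$ of $\cV_\ell$, of degree $-1$, such that $u=\delta s+s\delta$ is invertible on the fibre $V(x)$. Note that $u$ is $\cC_\ell$-linear of degree zero, and commutes with $\delta$.

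If $p$ is not critical, there is an odd element $b\in\cC$, of some degree $j$, with $\ev_p(\delta b)\neq0$. Take for $s$ the multiplication by $\ell^{-j-1}b$. Then $u$ acts on the fibre by the scalar $\ev_p(\delta b)$.

If $p$ is critical, $\delta$ descends to the fibre $V(x)$, where it is the operator $\{\psi,-\}$ up to sign. By hypothesis this operator is exact, so it has an odd contracting homotopy. As $V$ is projective, this homotopy lifts to an odd $R$-linear endomorphism $t$ of $V$. Take $s=\ell^{-1}t$. Then $u$ is the identity on the fibre.

\medskip
\noindent$\bullet$ {\bf Step 2: we contract the complex away from the zero section.}

The determinant of $u$ modulo $\n$ is an element of degree zero of $(\cC/\n)_\ell$ which does not vanish at $p$. Since $\n$ is nilpotent, there is an even homogeneous multiple $f$ of $\ell$, with $\ev_p(f)\neq0$, such that $u$ is invertible on $\cV_f$. Then $u^{-1}s$ is a $\cC_f$-linear contraction of $\cV_f$. Put
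$$Z=\chi^*(R,V\otimes_RN)=\cV\otimes_\cC\chi^*(R,N).$$
It follows that $Z_f$ is contractible, and so is every further localisation of it. As $p$ varies, finitely many such elements $f_1,\ldots,f_r$ have the zero section as their common zero set.

\medskip
\noindent$\bullet$ {\bf Step 3: we compute local cohomology and conclude.}

Consider the extended \v Cech complex
$$Z\longrightarrow\bigoplus_iZ_{f_i}\longrightarrow\bigoplus_{i<j}Z_{f_if_j}\longrightarrow\cdots\longrightarrow Z_{f_1\cdots f_r}.$$
With $\delta$, it is a double complex with finitely many columns. By Step 2 its total cohomology is $HP^*(R,V\otimes_RN)$.

Its rows compute the local cohomology of the graded module $Z$ along the zero section. Locally on $\Spec B$ we have $Z=(V\otimes_RN)\otimes\Lambda(\xi_1,\ldots,\xi_n)\otimes\CC[\eta_1,\ldots,\eta_m]$. So this local cohomology is concentrated in \v Cech degree $m$, where it equals
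$$(V\otimes_RN)\otimes\Lambda(\xi_1,\ldots,\xi_n)\otimes(\eta_1\cdots\eta_m)^{-1}\CC[\eta_1^{-1},\ldots,\eta_m^{-1}].$$
This module lives in degrees at most $n-m$. Hence the total cohomology vanishes in degrees greater than $n$.
\end{proof}

\begin{prop}\label{nonvanish}
Let $V$ be a Poisson vector bundle. If $H(V(x),\eta)\neq0$ for some critical pair, then $V$ has infinite projective dimension over $U$.
\end{prop}

\begin{proof}
Consider the right $U$-module $Y=U/\m_xU$, and let $\psi$ be an odd lift of $\eta$. By (\ref{rel}) and (\ref{crit}), we have $h_\psi\m_x\subset\m_xU$ and $2h_\psi^2=h_{\{\psi,\psi\}}\in\m_xU$. So left multiplication by $h_\psi$ is an endomorphism of $Y$ of square zero. On $\gr Y=\Sym(\m_x/\m_x^2)$ it induces multiplication by the nonzero odd vector $\eta$, which is exact. We obtain an exact sequence
$$\cdots\stackrel{h_\psi}{\longrightarrow}Y\stackrel{h_\psi}{\longrightarrow}Y\longrightarrow Y/h_\psi Y\longrightarrow0.$$
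Since $U$ and $V$ are flat over $R$, we have $Y\otimes^L_UV=(R/\m_x)\otimes^L_RV=V(x)$. Therefore $\Tor^U_k(Y/h_\psi Y,V)=H(V(x),\eta)\neq0$ for all $k\geq1$.
\end{proof}

\subsection{A criterion for Poincar\'e duality.}

We can now prove the first main result.

\begin{theorem}\label{main}
Let $R$ be a smooth affine Poisson superalgebra of dimension $n|m$, let $M=\Ber(\Omega^1)^{-1}$, and let $V$ be a Poisson vector bundle. The following are equivalent.
\begin{enumerate}
\item $H(V(x),\eta)=0$ for every critical pair $(x,\eta)$.
\item For every Poisson module $N$ and every $k\in\ZZ$, the map $\theta$ is an isomorphism
$$HP_k(R,M\otimes_RV\otimes_RN)\simeq HP^{n-k}(R,V\otimes_RN).$$
\item There is $k_0$ such that $HP^k(R,V\otimes_RN)=0$ for all $N$ and all $k>k_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{vanish} and Lemma \ref{formal} show that 1 implies 2. Clearly 2 implies 3. If 3 holds, then $V^*=\Hom_R(V,R)$ has finite projective dimension over $U$, by (\ref{tensor}). Proposition \ref{nonvanish} gives $H(V^*(x),\eta)=0$ for every critical pair, and this space is dual to $H(V(x),\eta)$.
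\end{proof}

\begin{corol}\label{maincor}
The following are equivalent.
\begin{enumerate}
\item The quadric $Q$ is smooth.
\item $R$ has a twisted Poincar\'e duality of dimension $n$ with dualising module $M$.
\item $R$ has a twisted Poincar\'e duality of some dimension, with some dualising module.
\item The maps $\theta_R:HP_k(R,M)\to HP^{n-k}(R)$ are bijective for all $k$.
\item The element $1\in HP^0(R)$ lies in the image of $\theta_R$.
\end{enumerate}
\end{corol}

\begin{proof}
Apply Theorem \ref{main} to $V=R$. Its first condition says that there is no critical pair, so 1 implies all the other assertions. The implications $2\Rightarrow3$ and $4\Rightarrow5$ are trivial. Assertion 3 implies the last condition of the theorem, and so does assertion 5, by Lemma \ref{formal}.
\end{proof}

\begin{example}
Let $B$ be a smooth Poisson domain and let $0\neq f\in B$ generate a Poisson ideal. Write $\{f,b\}=2fv(b)$. Then $v$ is a Poisson derivation with $v(f)=0$. Adjoin one odd variable, with $\{\psi,b\}=v(b)\psi$ and $\{\psi,\psi\}=f$. The Poisson superalgebra $R=B[\psi]$ has a twisted Poincar\'e duality if and only if the divisor $f=0$ is smooth.

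If $f$ is not a unit, $B/(f)$ is a Poisson module of infinite projective dimension over $R$, hence over $U$. So the duality holds for modules which are not covered by \cite{Ch}.
\end{example}

\begin{example}
Every quadratic form $W$ on $E$ arises from a bracket for which $B$ is central. For $B=\CC[X_1,\ldots,X_n]$ and $W=\sum_iX_iW_i(\eta)$, duality holds if and only if the quadrics $W_i$ have no common zero in ${\mathbb P}^{m-1}$.
\end{example}

\section{Twisted Poincar\'e duality in arbitrarily many variables}

We now let $R$ be a polynomial superalgebra on any set of variables, each of which has a positive integer degree. We assume that $\{R_i,R_j\}\subset R_{i+j}$. When all the variables have degree one, this means that the bracket is quadratic. The results below do not depend on the presence of odd variables.

\subsection{Linearisation.}

The ideal $\m=\bigoplus_{i>0}R_i$ is a Poisson ideal, and $\g=\m/\m^2$ is a positively graded Lie superalgebra. The algebra $U$ is connected graded. By (\ref{rel}) we have $\m U=U\m$, and $U/\m U$ is the enveloping algebra $U(\g)$.

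\begin{theorem}\label{graded}
The following are equivalent.
\begin{enumerate}
\item $R$ has a twisted Poincar\'e duality of dimension $d$.
\item $H_*(\g,\CC)$ is finite-dimensional, and $H^i(\g,U(\g))=0$ for $i\neq d$.
\end{enumerate}
In this case $M=\Ext^d_U(R,U)$ is a dualising module. It is free over $R$, and $M/\m M\simeq H^d(\g,U(\g))$.
\end{theorem}

\begin{proof}
Assume 2, and let $F$ be a minimal graded free resolution of $R$ over $U$. Its terms are free over $R$, so $\overline F=F/\m F$ is a minimal resolution of $\CC$ over $U(\g)$. Thus $F_i$ has rank $\dim H_i(\g,\CC)$, and $F$ is a finite complex of finitely generated modules.

The dual $F^\vee=\Hom_U(F,U)$ is a finite complex of graded free right $R$-modules, each bounded below in degree. Moreover
$$F^\vee/F^\vee\m=\Hom_{U(\g)}(\overline F,U(\g)).$$
Over the connected graded algebra $R$, such a complex is the direct sum of a contractible complex and of a complex of free modules whose differential vanishes modulo $\m$. By 2, the second summand is concentrated in degree $d$. This proves that $\Ext^i_U(R,U)=0$ for $i\neq d$, and gives the assertions about $M$. Since $F$ is finite, Lemma \ref{formal} with $V=R$ gives the duality.

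Conversely, assume 1, with a dualising module $M'$. A $\g$-module $N$ is a Poisson module annihilated by $\m$, and its Poisson complexes are its Chevalley--Eilenberg complexes. So we have natural isomorphisms
$$H^k(\g,N)\simeq H_{d-k}(\g,(M'/\m M')\otimes N).$$
For trivial $\g$-modules $N$, the left-hand side is $\Hom(H_k(\g,\CC),N)$. This functor therefore commutes with direct sums, and vanishes for $k>d$. Hence $H_*(\g,\CC)$ is finite-dimensional. For $N=U(\g)$, the module $(M'/\m M')\otimes N$ is free over $U(\g)$, so the right-hand side vanishes for $k\neq d$.
\end{proof}

In particular, the conditions hold with $M$ of rank one exactly when $U(\g)$ is Artin--Schelter regular of dimension $d$, no growth or noetherian condition being imposed. We then say that $\g$ is \emph{regular of dimension $d$}. The brackets of the variables matter only through their linear terms.

\subsection{The semiclassical limit of Van den Bergh duality}

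Let $\cO$ be $\CC[[\hbar]]$, or the local ring of $\CC[q]$ at $\hbar=q-1$. Let $K$ be its field of fractions. A \emph{graded quantisation} of $R$ is a graded $\cO$-superalgebra $A$, whose components are free of finite rank, such that $A/\hbar A=R$ and $\hbar^{-1}[\cdot,\cdot]$ induces the Poisson bracket. Let $\cN$ be an $\cO$-flat $A$-bimodule with $[A,\cN]\subset\hbar\cN$. Its \emph{semiclassical limit} is the Poisson module $\cN/\hbar\cN$, with bracket induced by $\hbar^{-1}[\cdot,\cdot]$. We write ${}_\sigma\cN$ for $\cN$ with the left action twisted by an automorphism $\sigma$.

\begin{theorem}\label{quantum}
Assume that $\g$ is regular of dimension $d$, and let $A$ be a graded quantisation of $R$. There is an automorphism $\sigma$ of $A$, equal to the identity modulo $\hbar$, with the following properties.
\begin{enumerate}
\item $A_K$ has a finite resolution by finitely generated free bimodules. The group $\Ext^i_{A_K^e}(A_K,A_K^e)$ is zero for $i\neq d$, and is isomorphic to ${}_\sigma A_K$ for $i=d$.
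\item The semiclassical limit of ${}_\sigma A$ is $M$.
\item Let $\cN$ be as above, with semiclassical limit $N$. There is a bounded complex of flat $\cO$-modules whose reduction modulo $\hbar$ computes both sides of
$$HP^k(R,N)\simeq HP_{d-k}(R,M\otimes_RN),$$
and whose extension to $K$ computes both sides of
$$HH^k(A_K,\cN_K)\simeq HH_{d-k}(A_K,{}_\sigma\cN_K).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cU$ be the $\cO$-subalgebra of $A_K^e=A_K\otimes A_K^{op}$ generated by the elements $a\otimes1$ and $h_a=\hbar^{-1}(a\otimes1-1\otimes a)$, for $a\in A$. Each graded component of $\cU$ is finitely generated over $\cO$, and $\cU_K=A_K^e$. So $\cU/\hbar\cU$ has the Hilbert series of $R\otimes R$. In $\cU$ we have
$$[h_a,b\otimes1]=\hbar^{-1}[a,b]\otimes1,\quad[h_a,h_b]=h_{\hbar^{-1}[a,b]},\quad h_{ab}=(a\otimes1)h_b+(b\otimes1-\hbar h_b)h_a.$$
Modulo $\hbar$ these are the relations (\ref{rel}), so $U$ maps onto $\cU/\hbar\cU$. By the PBW theorem, $U$ also has the Hilbert series of $R\otimes R$. Hence $\cU/\hbar\cU=U$.

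The bimodule $A$ is an $\cO$-flat left $\cU$-module with reduction $R$. Its minimal graded free resolution $\cF$ over $\cU$ therefore reduces to the resolution $F$ of the previous proof. In particular $\cF$ is finite, with terms of finite rank. In each internal degree, $\cF^\vee=\Hom_\cU(\cF,\cU)$ is a finite complex of free $\cO$-modules of finite rank, and its reduction has cohomology only in degree $d$. Thus $\cF^\vee$ has a single cohomology group $\cM$, in degree $d$. It is free over $\cO$, and $\cM/\hbar\cM=M$ as right $U$-modules.

The right $\cU$-module $\cM$ is an $A$-bimodule, and $vh_a=\hbar^{-1}(va-av)$ for $v\in\cM$. So its semiclassical limit is $M$. Lift a homogeneous generator of $M$ to $\mu\in\cM$. By Nakayama's lemma and comparison of ranks, $a\mapsto\mu a$ is a bijection from $A$ to $\cM$. Define $\sigma$ by $a\mu=\mu\sigma(a)$. This is a graded endomorphism of $A$ equal to the identity modulo $\hbar$, hence an automorphism, and $\cM\simeq{}_\sigma A$. This proves 2, and inverting $\hbar$ proves 1.

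For 3, take the complex $\Hom_\cU(\cF,\cN)=\cF^\vee\otimes_\cU\cN$. The first expression computes $\Ext$ from $R$ modulo $\hbar$, and $\Ext$ from $A_K$ over $K$. Since $\cF^\vee[d]$ is a finite free complex quasi-isomorphic to $\cM$, the second expression computes $\Tor$ with $M$ and with $\cM_K$ respectively.
\end{proof}

The $\hbar$-adic filtration of this complex gives a single Brylinski-type spectral sequence for cohomology and for twisted homology. Its first page is the twisted Poisson duality.

\subsection{Application to Poisson cohomology.}

Let $\g$ be regular of dimension $d$. Suppose that its grading is refined by a grading by an abelian group $\Gamma$, and write $|u|$ for the $\Gamma$-degree of $u$. Let $\rho\in\Gamma$ be the degree of the line $H_d(\g,\CC)$. For a skew-symmetric biadditive form $a:\Gamma\times\Gamma\to\CC$, we endow $R=\Sym(\g)$ with the Poisson bracket
\begin{equation}\label{twist}
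\{u,v\}=[u,v]+a(|u|,|v|)\,uv\qquad(u,v\in\g).
\end{equation}
The algebras of \cite{LR} are obtained when $\g$ is even and abelian, with $\Gamma=\ZZ^n$ and $\rho=(1,\ldots,1)$.

\begin{prop}\label{explicit}
The algebra $R$ has a twisted Poincar\'e duality of dimension $d$. Its dualising module is $R\mu$, with
$$\{\mu,u\}=a(|u|,\rho)\,u\mu\qquad(u\in\g).$$
\end{prop}

\begin{proof}
Theorem \ref{graded} gives a duality compatible with the $\Gamma$-grading, in which $M$ is free on a generator of degree $-\rho$. Let $M'=R\mu$ be the module of the statement, with $|\mu|=-\rho$. Expanding $d(uv)=u\,dv+v\,du$ in the definition of $\partial$, we find that on the component of degree $\gamma-\rho$ of $M'\otimes_R\Omega^*$,
\begin{equation}\label{split}
\partial=\partial^0+\iota_\gamma.
\end{equation}
Here $\partial^0$ is the differential for $a=0$, and $\iota_\gamma$ is the contraction given by $du\mapsto a(\gamma-\rho,|u|)\,u$. For $\gamma=\rho$ the contraction is zero. So the component of degree zero of $HP_d(R,M')$ contains $H_d(\g,\CC)\neq0$ as a direct summand.

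By duality, $HP^0(R,M^{-1}\otimes_RM')$ has a nonzero element of degree zero. Such an element is a generator of $M^{-1}\otimes_RM'$ annihilated by all brackets. It defines an isomorphism of Poisson modules $M\simeq M'$.
\end{proof}

\begin{example}
Let $\g$ be the Lie algebra with even generators $x_1,y_1,\ldots,x_g,y_g$ and the single relation $\sum_i[x_i,y_i]=0$. It is regular of dimension two \cite{Zh}. Take $\Gamma=\ZZ^{g+1}$ with basis $|x_1|,\ldots,|x_g|,\rho$, and set $|y_i|=\rho-|x_i|$. With $a_i=a(|x_i|,\rho)$, we have in $R$ and $M$
$$\sum_i\{x_i,y_i\}=\sum_ia_ix_iy_i,\qquad\{\mu,x_i\}=a_ix_i\mu,\qquad\{\mu,y_i\}=-a_iy_i\mu.$$
For $g=1$ this is the Poisson plane of \cite{LR}. For $g\geq2$, $R$ is an ordinary polynomial algebra in infinitely many variables, and we still have
$$HP_k(R,M\otimes_RN)\simeq HP^{2-k}(R,N)$$
for every $N$. In particular $HP^k(R)=0$ for $k\geq3$, and $HP^2(R)\simeq M/\{M,R\}$. In the same way, the Yang--Mills algebras \cite{CDV} give dualities of dimension three.
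\end{example}

We end with the case of quantum affine space. Fix $0\leq m\leq n$, and let $(\epsilon_i)$ be the canonical basis of $\Gamma=\ZZ^n$. Let $\g$ have even basis $X_1,\ldots,X_n$ and odd basis $\psi_1,\ldots,\psi_m$, the only nonzero brackets being $[\psi_i,\psi_i]=2X_i$. Set $|\psi_i|=\epsilon_i$ and $|X_i|=2\epsilon_i$ for $i\leq m$, and $|X_i|=\epsilon_i$ for $i>m$. Then $\g=\g_1\times\cdots\times\g_n$ with $U(\g_i)=\CC[v_i]$, where $v_i=\psi_i$ for $i\leq m$ and $v_i=X_i$ otherwise. So $\g$ is regular of dimension $n$, and $\rho=(1,\ldots,1)$.

Put $a_{ij}=a(\epsilon_i,\epsilon_j)$. When these are integers, the bracket (\ref{twist}) is a semiclassical limit of the quantum affine space with parameters $-q^{a_{ij}}$ for distinct $i,j\leq m$, and $q^{a_{ij}}$ otherwise. In this limit $X_i$ is the class of $v_i^2/(q-1)$ for $i\leq m$.

\begin{corol}
For this Poisson superalgebra,
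$$HP^{n-k}(R)\simeq HP_k(R,M)\simeq\bigoplus_{\gamma\in C}\Lambda^k\big(\CC^{\supp\gamma}\big),$$
where $C$ is the set of $\gamma\in{\mathbb N}^n$ such that, for every $i$ with $\gamma_i\neq0$,
$$\sum_{j=1}^na_{ij}(\gamma_j-1)=0,\qquad\hbox{and $\gamma_i$ is odd if $i\leq m$.}$$
\end{corol}

\begin{proof}
Fix $\gamma\in{\mathbb N}^n$ and set $c_i=\sum_ja_{ij}(\gamma_j-1)$. By (\ref{split}), the component of degree $\gamma-\rho$ of the chain complex is a tensor product of $n$ complexes. The $i$th factor computes the part of degree $\gamma_i$ of $H_*(\g_i,\Sym\g_i)$, where $v_i$ acts by $[v_i,-]+c_iv_i$. Since $U(\g_i)=\CC[v_i]$, this homology consists of the kernel and the cokernel of
$$[v_i,-]+c_iv_i:(\Sym\g_i)_{\gamma_i-1}\longrightarrow(\Sym\g_i)_{\gamma_i}.$$
If $\gamma_i=0$, we get $\CC$ in degree zero. Otherwise both spaces are lines. If $i\leq m$ and $\gamma_i=2j$, the map sends $\psi_iX_i^{j-1}$ to $2X_i^j$, so it is bijective. In the remaining cases it is multiplication by $c_i$ in the monomial bases. The K\"unneth formula and Proposition \ref{explicit} give the result.
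\end{proof}

For $m=0$ this is Monnier's formula \cite{Mo}, in the form given in \cite{LR}.

\end{document}
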